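# The landscape of the spiked tensor model without spherical integrals

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the likelihood function for estimating a rank-one tensor of order $k\ge 3$ in Gaussian noise. Ben Arous, Mei, Montanari and Nica determined the exponential growth rates of its expected numbers of critical points and of local maxima, at every overlap and every value of the objective. Their proof, like later treatments, relies on large deviation principles for deformed random matrices.

We give a short proof of both formulas in full generality. From random matrix theory it uses only the semicircle law, the convergence of the operator norm, and Gaussian concentration. The lower bound for critical points comes from Jensen's inequality. The correction for local maxima comes from one Gaussian integral over the first row of the Hessian.

## 1 Introduction

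In the spiked tensor model [MR14], an unknown unit vector $u\in\mathbb S^{n-1}$ is observed through the symmetrization of the tensor $\lambda u^{\otimes k}+G/\sqrt{2n}$. Here $G\in(\mathbb R^n)^{\otimes k}$ has independent standard normal entries, and $k\ge3$ and $\lambda\ge0$ are fixed. Maximum likelihood estimation amounts to maximizing

$$
f(\sigma)=\lambda\langle u,\sigma\rangle^k+\frac1{\sqrt{2n}}\sum_{i_1,\dots,i_k=1}^nG_{i_1\cdots i_k}\,\sigma_{i_1}\cdots\sigma_{i_k},\qquad \sigma\in\mathbb S^{n-1}. \tag{1}
$$

How many critical points does $f$ have with overlap $\langle u,\sigma\rangle\approx m$ and value $f(\sigma)\approx x$, and how many of them are local maxima? It was shown in [BMMN19] that the expected numbers are $e^{nS_\star(m,x)+o(n)}$ and $e^{nS_0(m,x)+o(n)}$, for explicit complexity functions $S_\star$ and $S_0$.

The Kac–Rice formula reduces both questions to the expected determinant of a shifted GOE matrix with a rank-one spike. Two difficulties remain. First, the logarithm of the determinant is singular when the shift lies inside the spectrum. Second, at a local maximum the outlier created by the spike must lie below the shift, and this can be a rare event.

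We show that both difficulties yield to elementary arguments. The proof uses no joint density of eigenvalues, no spherical integral and no large deviation principle. It also needs no estimate on small eigenvalues and no rate of convergence to the semicircle law.

Section 2 states the theorems and explains the method. Section 3 compares it with earlier work, and Section 4 contains the proofs.

## 2 Main results

Both theorems below are due to [BMMN19]; our contribution is their proof. We write $\operatorname{grad}f$ and $\operatorname{Hess}f$ for the Riemannian gradient and Hessian. The closure and interior of a set $M$ are $\overline M$ and $M^o$. We use the conventions $\log0=\sup\emptyset=-\infty$.

### 2.1 Complexity of critical points

For Borel sets $M\subset[-1,1]$ and $E\subset\mathbb R$, let $\mathrm{Crt}_{n,\star}(M,E)$ count the points $\sigma\in\mathbb S^{n-1}$ with $\operatorname{grad}f(\sigma)=0$, $\langle u,\sigma\rangle\in M$ and $f(\sigma)\in E$. Set

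$$
\theta(m)=\sqrt{2k(k-1)}\,\lambda m^{k-2}(1-m^2),\qquad t(x)=\sqrt{\tfrac{2k}{k-1}}\,x,
$$

$$
V(m,x)=k\lambda^2m^{2k-2}(1-m^2)+(x-\lambda m^k)^2,
$$

$$
\Psi(m,x)=\tfrac12\big(\log(k-1)+1\big)+\tfrac12\log(1-m^2)-V(m,x).
$$

Let $\sigma_{\rm sc}(dy)=\frac1{2\pi}\sqrt{4-y^2}\,\mathbf 1_{|y|\le2}\,dy$ be the semicircle law. Its logarithmic potential has the classical expression

$$
\Phi(t)=\int\log|t-y|\,\sigma_{\rm sc}(dy)=
\begin{cases}
\frac{t^2}4-\frac12,&|t|\le2,\\[3pt]
\frac{t^2}4-\frac12-\frac{|t|}4\sqrt{t^2-4}+\log\frac{|t|+\sqrt{t^2-4}}2,&|t|>2.
\end{cases} \tag{2}
$$

The complexity of critical points is $S_\star(m,x)=\Psi(m,x)+\Phi(t(x))$.

**Theorem 1.** *For all Borel sets $M\subset[-1,1]$ and $E\subset\mathbb R$,*

$$
\limsup_{n\to\infty}\frac1n\log\mathbb E\,\mathrm{Crt}_{n,\star}(M,E)\le\sup_{\overline M\times\overline E}S_\star,
\qquad
\liminf_{n\to\infty}\frac1n\log\mathbb E\,\mathrm{Crt}_{n,\star}(M,E)\ge\sup_{M^o\times E^o}S_\star .
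$$

### 2.2 Complexity of local maxima

Let $\mathrm{Crt}_{n,0}(M,E)$ count those of the above points that also satisfy $\operatorname{Hess}f(\sigma)\preceq0$. Writing $\rho=\theta+1/\theta$ when $\theta>1$, define

$$
L(\theta,t)=
\begin{cases}
\frac14\int_\rho^t\sqrt{y^2-4}\,dy-\frac\theta2(t-\rho)+\frac18(t^2-\rho^2),&\theta>1,\ 2\le t<\rho,\\
+\infty,&t<2,\\
0,&\text{otherwise}.
\end{cases} \tag{3}
$$

The complexity of local maxima is $S_0(m,x)=S_\star(m,x)-L(\theta(m),t(x))$.

**Theorem 2.** *For all Borel sets $M\subset[-1,1]$ and $E\subset\mathbb R$,*

$$
\limsup_{n\to\infty}\frac1n\log\mathbb E\,\mathrm{Crt}_{n,0}(M,E)\le\sup_{\overline M\times\overline E}S_0,
\qquad
\liminf_{n\to\infty}\frac1n\log\mathbb E\,\mathrm{Crt}_{n,0}(M,E)\ge\sup_{M^o\times E^o}S_0 .
$$

### 2.3 Variational formula for the function $L$

The function $L$ will arise in a different form. The map $\gamma(y)=(y+\sqrt{y^2-4})/2$ is an increasing bijection from $[2,\infty)$ to $[1,\infty)$, with inverse $z\mapsto z+1/z$. Differentiating (2) gives

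$$
\gamma(y)=y-\Phi'(y)=y-\int\frac{\sigma_{\rm sc}(dz)}{y-z},\qquad y>2. \tag{4}
$$

Fix $\theta\in\mathbb R$ and $t\ge2$. For $s\ge0$, put

$$
\Lambda(s)=\frac{s(t-\theta)}2+\frac{s^2}4+\frac{\Phi(t)-\Phi(t+s)}2=\frac12\int_t^{t+s}\big(\gamma(y)-\theta\big)\,dy. \tag{5}
$$

This function is minimized at $s_*=\inf\{s\ge0:\gamma(t+s)>\theta\}$. In the first case of (3) we have $s_*=\rho-t$, and in the third case $s_*=0$. Substituting the definition of $\gamma$ into the integral in (5), we obtain

$$
-L(\theta,t)=\Lambda(s_*)=\inf_{s>0}\Lambda(s)=-\frac12\int_t^\infty\big(\theta-\gamma(y)\big)_+\,dy. \tag{6}
$$

In particular, $L$ is continuous on $\mathbb R\times[2,\infty)$.

### 2.4 Proof ideas

Up to a negative factor, the Hessian at a critical point is $A=tI-\theta e_1e_1^{\mathsf T}-W$, with $W$ a GOE matrix. Gaussian concentration gives the upper bound on $\mathbb E|\det A|$. For the lower bound, we use the fact that the Kac–Rice formula already integrates over $t$. Jensen's inequality moves this integral inside the logarithm, where it removes the singularity.

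For local maxima, let $B$ be the minor of $A$ obtained by deleting the first row and column, and let $U$ be the scalar Schur complement. Then $A\succ0$ means that $B\succ0$ and $U>0$. Given $B$, the Laplace transform of $U$ is explicit, and its exponential rate is $\Lambda$. The Chernoff bound therefore produces the correction $\inf_s\Lambda(s)=-L$, and tilting the first row shows that it is sharp.

## 3 Related literature

The use of the Kac–Rice formula together with random matrix theory goes back to Fyodorov [Fyo04] and to Auffinger, Ben Arous and Černý [ABC13], who treated $\lambda=0$. The proof in [BMMN19] starts from the same reduction, which we rederive as Lemma 1. It then uses the eigenvalue density of the spiked GOE, asymptotics and continuity estimates for spherical integrals [GM05, Mai07], and large deviations of the empirical spectral measure [BG97]. Theorem 2 additionally uses Maïda's large deviation principle for the largest eigenvalue [Mai07].

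The most streamlined complete treatment we know of is that of Piccolo [Pic23], which also allows several spikes. It takes the determinant asymptotics from a general theorem of Ben Arous, Bourgade and McKenna [BBM22]. The hypotheses of that theorem include a polynomial rate of convergence for the mean spectral measure and an estimate excluding very small eigenvalues. For local maxima, [Pic23] uses a large deviation principle obtained from spherical integrals [GH22]. The proof below needs neither input. These tools do give more than Theorems 1 and 2 require, such as pointwise determinant asymptotics in the bulk and the upper tail of the outlier. In a different direction, Auffinger, Ben Arous and Li [ABL22] use Hermite polynomials to obtain sharp asymptotics in a restricted range of values of $f$.

Our individual steps have precedents.

- Concentration of spectral statistics is due to Guionnet and Zeitouni [GZ00]. Applying it to a regularized logarithm, as in Lemma 2, is the upper bound method of [BBM22].
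- Smoothing a logarithmic potential by averaging is a classical device. That an integrated lower bound suffices was already used in [BMMN19].
- The row of the Hessian that carries the spike is also singled out in the physics analysis of [RBBC19].
- The closest antecedent of our treatment of local maxima is the work of Benaych-Georges, Guionnet and Maïda [BGM12]. They condition on the unperturbed matrix and study outliers through a functional large deviation principle for quadratic forms in its resolvent. Dembo and Zeitouni [DZ15] analyze related Gaussian quadratic forms conditionally on the matrix.
- The change of measure in the lower bound is Cramér's.

The saving over [BGM12] is that we need only the sign of one random variable, at one value of the spectral parameter. Moreover, its Laplace transform combines with the Kac–Rice determinant into a single spectral statistic.

## 4 Proofs

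Section 4.1 fixes notation and lists the textbook facts we use. Three lemmas are stated in Section 4.2 and proved in Sections 4.3–4.5. The two theorems are proved together in Section 4.6.

### 4.1 Definitions and notations

Let $n\ge4$. Let $W$ be a symmetric $(n-1)\times(n-1)$ matrix whose entries $W_{ij}$, $i\le j$, are independent with law $\mathsf N(0,(1+\delta_{ij})/n)$. Write

$$
W=\begin{pmatrix}a&v^{\mathsf T}\\ v&W'\end{pmatrix},\qquad A=A(\theta,t)=tI-\theta e_1e_1^{\mathsf T}-W,\qquad B=B(t)=tI-W'.
$$

Thus $a\sim\mathsf N(0,2/n)$, $v\sim\mathsf N(0,I/n)$ and $W'$ are independent. The expected determinants and their claimed rates are

$$
\begin{aligned}
D_{n,\star}(\theta,t)&=\mathbb E|\det A|,& R_\star(\theta,t)&=\Phi(t),\\
D_{n,0}(\theta,t)&=\mathbb E\big[\det A\cdot\mathbf 1\{A\succ0\}\big],\qquad& R_0(\theta,t)&=\Phi(t)-L(\theta,t).
\end{aligned}
$$

The symbol $\bullet$ stands for either $\star$ or $0$, so that $S_\bullet(m,x)=\Psi(m,x)+R_\bullet(\theta(m),t(x))$. Scalar functions act on symmetric matrices through their eigenvalues.

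We use three standard facts.

**(F1) Kac–Rice formula** [AT07, Chapter 12; AW09, Chapter 6]. Let $f$ be a smooth Gaussian field on $\mathbb S^{n-1}$ such that $(f,\operatorname{grad}f,\operatorname{Hess}f)$ is nondegenerate at each point. Let $\varphi_\sigma$ be the density of $\operatorname{grad}f(\sigma)$. If $\psi_\sigma$ is a nonnegative Borel function of $(\sigma,f(\sigma),\operatorname{Hess}f(\sigma))$, then

$$
\mathbb E\sum_{\sigma:\,\operatorname{grad}f(\sigma)=0}\psi_\sigma=\int_{\mathbb S^{n-1}}\mathbb E\Big[|\det\operatorname{Hess}f(\sigma)|\,\psi_\sigma\;\Big|\;\operatorname{grad}f(\sigma)=0\Big]\,\varphi_\sigma(0)\,d\sigma .
$$

**(F2) Semicircle law and operator norm** [AGZ10, Theorems 2.1.1 and 2.1.22]. We have $\|W'\|\le\|W\|$, and $\|W\|\to2$ in probability. Let $X$ be $W$, $W'$, or $W+\theta e_1e_1^{\mathsf T}$ with $\theta$ fixed. For every continuous $h:\mathbb R\to\mathbb R$,

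$$
\frac1n\operatorname{tr}h(X)\to\int h\,d\sigma_{\rm sc}\quad\text{in probability}.
$$

If $h$ is Lipschitz, the expectations converge as well.

The usual statement concerns $W$ and bounded $h$. Interlacing covers the other two matrices, and the norm bound covers unbounded $h$. For Lipschitz $h$, uniform integrability follows from $\mathbb E\operatorname{tr}X^2=O(n)$.

**(F3) Gaussian concentration** [AGZ10, Section 2.3]. If $h$ is $K$-Lipschitz, then on symmetric matrices of size at most $n$ the map $X\mapsto\operatorname{tr}h(X)$ is $K\sqrt n$-Lipschitz for the Frobenius norm. An $\ell$-Lipschitz function $F$ of a standard Gaussian vector satisfies $\log\mathbb Ee^F\le\mathbb EF+\ell^2/2$. For the Frobenius inner product, each of $W$ and $W'$ is $\sqrt{2/n}$ times a standard Gaussian vector. Hence

$$
\log\mathbb E\,e^{\operatorname{tr}h(X)}\le\mathbb E\operatorname{tr}h(X)+K^2,\qquad X\in\{W,W'\}. \tag{7}
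$$

We will also use Fatou's lemma in the following form. For measurable functions $F_n\ge0$ on an interval $J$ of positive length,

$$
\liminf_{n}\frac1n\log F_n\ge c\ \text{ a.e. on }J\quad\Longrightarrow\quad\liminf_n\frac1n\log\int_JF_n\ge c. \tag{8}
$$

Indeed, for $c'<c$ the functions $e^{-nc'}F_n$ tend to infinity almost everywhere, and so do their integrals.

### 4.2 Preliminary lemmas

The first lemma expresses the expected counts through $D_{n,\bullet}$.

**Lemma 1.** *We have $\mathbb E\,\mathrm{Crt}_{n,\bullet}(M,E)=\int_M\int_Ep_{n,\bullet}(m,x)\,dx\,dm$, where*

$$
p_{n,\bullet}(m,x)=C_n\,(1-m^2)^{(n-3)/2}\,e^{-nV(m,x)}\,D_{n,\bullet}(\theta(m),t(x)) \tag{9}
$$

*and $\frac1n\log C_n\to\frac12(\log(k-1)+1)$.*

The second lemma supplies the upper bounds in both theorems.

**Lemma 2.** *Let $w:\mathbb R\to[0,\infty)$ be Lipschitz and let $(\theta_n,t_n)\to(\theta,t)\in\mathbb R^2$. For $X_n=A(\theta_n,t_n)$, and also for $X_n=B(t_n)$,*

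$$
\limsup_{n\to\infty}\frac1n\log\mathbb E\det w(X_n)\le\int\log w(t-y)\,\sigma_{\rm sc}(dy)\in[-\infty,\infty).
$$

The third lemma integrates out the first row. On the event $\{B\succ0\}$, define

$$
U=t-\theta-a-v^{\mathsf T}B^{-1}v .
$$

By the Schur complement formula, $A\succ0$ if and only if $B\succ0$ and $U>0$, and

$$
\det A\cdot\mathbf 1\{A\succ0\}=\mathbf 1\{B\succ0\}\,\det B\cdot U_+ . \tag{10}
$$

**Lemma 3.** *Let $s>0$, and condition on a value of $B$ with $B\succ0$. Then*

$$
Z_s:=\mathbb E\big[e^{nsU/2}\,\big|\,B\big]=\exp\Big\{n\Big[\frac{s(t-\theta)}2+\frac{s^2}4\Big]\Big\}\Big(\frac{\det B}{\det(B+sI)}\Big)^{1/2}. \tag{11}
$$

*Let $\mathbb Q_s$ be the law of $(a,v)$ reweighted by $e^{nsU/2}/Z_s$. Then*

$$
\mathbb E_{\mathbb Q_s}U=t+s-\theta-\frac1n\operatorname{tr}(B+sI)^{-1},\qquad\operatorname{Var}_{\mathbb Q_s}U\le\frac2n\Big(1+\frac1{s^2}\Big). \tag{12}
$$

### 4.3 Proof of Lemma 1

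The noise in (1) has a rotation invariant law. At a point of overlap $m$ we may therefore assume that $\sigma=e_n$ and $u=me_n+\sqrt{1-m^2}\,e_1$. Since $f$ is a homogeneous polynomial of degree $k$,

$$
\operatorname{grad}f=(\partial_if)_{i<n},\qquad\operatorname{Hess}f=(\partial_i\partial_jf)_{i,j<n}-kf\cdot I .
$$

At $e_n$, the quantities $f$, $(\partial_if)_{i<n}$ and $(\partial_i\partial_jf)_{i,j<n}$ involve the entries of $G$ with exactly zero, one and two indices different from $n$, respectively. They are thus independent. Counting these entries gives

$$
f\sim\mathsf N\Big(\lambda m^k,\frac1{2n}\Big),\qquad\operatorname{grad}f\sim\mathsf N\Big(k\lambda m^{k-1}\sqrt{1-m^2}\,e_1,\ \frac k{2n}I\Big),
$$

$$
(\partial_i\partial_jf)_{i,j<n}\overset d=\sqrt{k(k-1)/2}\;\big(\theta(m)e_1e_1^{\mathsf T}+W\big).
$$

In particular, (F1) applies. The density of $(f,\operatorname{grad}f)$ at $(x,0)$ is

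$$
\Big(\frac n\pi\Big)^{1/2}\Big(\frac n{\pi k}\Big)^{(n-1)/2}e^{-nV(m,x)}.
$$

Given these values, $\operatorname{Hess}f$ has the law of $-\sqrt{k(k-1)/2}\,A(\theta(m),t(x))$. Singular Hessians contribute nothing to the determinant, so the condition $A\succeq0$ may be replaced by $A\succ0$. Finally, the image of the surface measure under $\sigma\mapsto\langle u,\sigma\rangle$ is

$$
\frac{2\pi^{(n-1)/2}}{\Gamma((n-1)/2)}(1-m^2)^{(n-3)/2}\,dm .
$$

Multiplying these factors yields (9), with

$$
C_n=\frac{2\sqrt{n/\pi}}{\Gamma((n-1)/2)}\Big(\frac{n(k-1)}2\Big)^{(n-1)/2}.
$$

Stirling's formula gives the limit of $\frac1n\log C_n$. ∎

### 4.4 Proof of Lemma 2

Fix $\varepsilon>0$. The function $h=\log(w+\varepsilon)$ is Lipschitz, and $\det w(X_n)\le e^{\operatorname{tr}h(X_n)}$. Let $X=W$ in the first case and $X=W'$ in the second. The Frobenius distance from $X_n$ to $tI-X$ is at most $\sqrt n\,|t_n-t|+|\theta_n|=o(\sqrt n)$. By (F3) and then (F2),

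$$
\log\mathbb E\det w(X_n)\le\mathbb E\operatorname{tr}h(tI-X)+o(n)=n\int h(t-y)\,\sigma_{\rm sc}(dy)+o(n).
$$

Divide by $n$ and let $n\to\infty$. Then let $\varepsilon\downarrow0$, using monotone convergence. ∎

### 4.5 Proof of Lemma 3

Let $b_1,\dots,b_{n-2}>0$ be the eigenvalues of $B$, and let $g_i$ be the coordinates of $\sqrt n\,v$ in an orthonormal eigenbasis. The $g_i$ are independent standard normal variables, and

$$
U=t-\theta-a-\frac1n\sum_i\frac{g_i^2}{b_i},\qquad e^{nsU/2}=e^{ns(t-\theta)/2}\,e^{-nsa/2}\prod_ie^{-sg_i^2/(2b_i)} .
$$

The weight factorizes, so $a$ and the $g_i$ remain independent under $\mathbb Q_s$. The factor $e^{-nsa/2}$ has mean $e^{ns^2/4}$ and changes the law of $a$ to $\mathsf N(-s,2/n)$. The factor $e^{-sg_i^2/(2b_i)}$ has mean $(b_i/(b_i+s))^{1/2}$ and changes the law of $g_i$ to $\mathsf N(0,b_i/(b_i+s))$. This proves (11).

Under $\mathbb Q_s$, the variable $g_i^2/b_i$ has mean $1/(b_i+s)$ and variance $2/(b_i+s)^2\le2/s^2$. This proves (12). ∎

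### 4.6 Proof of Theorems 1 and 2

Both theorems follow from the next proposition, which is proved in Sections 4.6.1–4.6.3.

**Proposition 4.** *The following hold for $\bullet\in\{\star,0\}$.*

*(a) Growth bound. For all $\theta,t\in\mathbb R$,*

$$
D_{n,\bullet}(\theta,t)\le\exp\{n|t|+|\theta|+n+1\}.
$$

*(b) Upper bound. If $(\theta_n,t_n)\to(\theta,t)\in\mathbb R^2$, then*

$$
\limsup_{n\to\infty}\frac1n\log D_{n,\bullet}(\theta_n,t_n)\le R_\bullet(\theta,t).
$$

*(c) Lower bound. For every $\theta\in\mathbb R$ and every compact interval $J$ of positive length,*

$$
\liminf_{n\to\infty}\frac1n\log\int_JD_{n,\bullet}(\theta,t)\,dt\ge\inf_{t\in J}R_\bullet(\theta,t).
$$

*Proof of Theorems 1 and 2.* We may assume that $M$ and $E$ are nonempty.

**Step 1. Upper bound.** By (9) and part (a), there is a constant $C=C(k,\lambda)$ such that, for all $n,m,x$,

$$
\frac1n\log\big[(1+x^2)\,p_{n,\bullet}(m,x)\big]\le C(1+|x|)-x^2. \tag{13}
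$$

Choose $(m_n,x_n)\in M\times E$ at which $(1+x^2)p_{n,\bullet}$ is at least half of its supremum over $M\times E$. Since $\int_{-1}^1\int_{\mathbb R}(1+x^2)^{-1}dx\,dm=2\pi$, Lemma 1 gives

$$
\mathbb E\,\mathrm{Crt}_{n,\bullet}(M,E)\le4\pi(1+x_n^2)\,p_{n,\bullet}(m_n,x_n). \tag{14}
$$

Pass to a subsequence that realizes the $\limsup$ in the theorem, and along which either $|x_n|\to\infty$ or $(m_n,x_n)\to(m,x)\in\overline M\times\overline E$. In the first case, the right side of (14) has exponential rate $-\infty$ by (13). In the second case, (9) and part (b) bound its rate by

$$
\Psi(m,x)+R_\bullet(\theta(m),t(x))=S_\bullet(m,x).
$$

This includes $m=\pm1$, where the factor $(1-m_n^2)^{(n-3)/2}$ makes the rate $-\infty$.

**Step 2. Lower bound.** Take $(m_0,x_0)\in M^o\times E^o$ with $S_\bullet(m_0,x_0)>-\infty$. Then $|m_0|<1$, and $t(x_0)\ge2$ if $\bullet=0$. For small $\delta>0$, the square

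$$
K_\delta=[m_0,m_0+\delta]\times[x_0,x_0+\delta]
$$

lies in $M\times E$, and both $\Psi(m,x)$ and $R_\bullet(\theta(m),t(x))$ are finite and continuous on it.

Restrict the integral in Lemma 1 to $K_\delta$ and use $(1-m^2)^{(n-3)/2}\ge(1-m^2)^{n/2}$. Apply part (c) to the integral over $x$ for each fixed $m$, and then (8) to the integral over $m$. This gives

$$
\liminf_{n\to\infty}\frac1n\log\mathbb E\,\mathrm{Crt}_{n,\bullet}(M,E)\ge\inf_{K_\delta}\Psi+\inf_{(m,x)\in K_\delta}R_\bullet(\theta(m),t(x)).
$$

As $\delta\downarrow0$, the right side tends to $S_\bullet(m_0,x_0)$. Taking the supremum over $(m_0,x_0)$ finishes the proof. ∎

#### 4.6.1 Proof of Proposition 4(a): Growth bound

Since $|y|\le e^{|y|}$, the triangle inequality for the trace norm gives

$$
|\det A|\le\exp\{n|t|+|\theta|+\operatorname{tr}|W|\}.
$$

By (7) and the Cauchy–Schwarz inequality, $\log\mathbb Ee^{\operatorname{tr}|W|}\le(n\,\mathbb E\operatorname{tr}W^2)^{1/2}+1\le n+1$. The claim follows, since $D_{n,0}\le D_{n,\star}$. ∎

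#### 4.6.2 Proof of Proposition 4(b): Upper bound

**Critical points.** This is Lemma 2 with $w(y)=|y|$.

**Local maxima.** Fix $s>0$. Insert the inequality $U_+\le\frac2{ns}e^{nsU/2}$ into (10), and use (11). We obtain

$$
D_{n,0}(\theta_n,t_n)\le\frac2{ns}\exp\Big\{n\Big[\frac{s(t_n-\theta_n)}2+\frac{s^2}4\Big]\Big\}\;\mathbb E\det w_s(B(t_n)),
\qquad w_s(y)=\frac{y_+^{3/2}}{(y_++s)^{1/2}} .
$$

The indicator of $\{B\succ0\}$ has been absorbed into $w_s$, which vanishes on $(-\infty,0]$. Since $0\le w_s'\le3/2$, Lemma 2 applies.

If $t<2$, then $w_s(t-y)=0$ on a set of positive $\sigma_{\rm sc}$-measure, and the rate is $-\infty=R_0(\theta,t)$. If $t\ge2$, then

$$
\limsup_{n\to\infty}\frac1n\log D_{n,0}(\theta_n,t_n)\le\frac{s(t-\theta)}2+\frac{s^2}4+\frac32\Phi(t)-\frac12\Phi(t+s)=\Phi(t)+\Lambda(s).
$$

By (6), the infimum of the right side over $s>0$ is $R_0(\theta,t)$. ∎

#### 4.6.3 Proof of Proposition 4(c): Lower bound

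**Critical points.** Let $X=W+\theta e_1e_1^{\mathsf T}$, and define

$$
h(y)=\frac1{|J|}\int_J\log|t-y|\,dt .
$$

This function is continuous on $\mathbb R$, because $\log|z|$ has the continuous primitive $z\log|z|-z$. For every realization of $X$, Jensen's inequality gives

$$
\frac1{|J|}\int_J|\det(tI-X)|\,dt\ge\exp\Big\{\frac1{|J|}\int_J\log|\det(tI-X)|\,dt\Big\}=e^{\operatorname{tr}h(X)}. \tag{15}
$$

By (F2) and Fubini's theorem,

$$
\frac1n\operatorname{tr}h(X)\to\int h\,d\sigma_{\rm sc}=\frac1{|J|}\int_J\Phi(t)\,dt\ge\inf_J\Phi\qquad\text{in probability}.
$$

Thus, for each $\varepsilon>0$, the left side of (15) exceeds $\exp\{n(\inf_J\Phi-\varepsilon)\}$ with probability tending to one. Taking expectations proves the claim.

**Local maxima.** If $J$ contains a point below $2$, the infimum is $-\infty$ and there is nothing to prove. Otherwise, by (8), it suffices to show that for each fixed $t>2$,

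$$
\liminf_{n\to\infty}\frac1n\log D_{n,0}(\theta,t)\ge\Phi(t)-L(\theta,t). \tag{16}
$$

Take $s>s_*$, with $s_*$ as in Section 2.3. Then $\mu:=\gamma(t+s)-\theta>0$. On the event $\{B\succ0\}$, identity (10) gives

$$
\begin{aligned}
\mathbb E\big[\det A\cdot\mathbf 1\{A\succ0\}\,\big|\,B\big]
&=\det B\cdot Z_s\cdot\mathbb E_{\mathbb Q_s}\big[U_+e^{-nsU/2}\big]\\
&\ge\det B\cdot Z_s\cdot\frac\mu2\,e^{-ns\mu}\;\mathbb Q_s\Big(\frac\mu2\le U\le2\mu\Big).
\end{aligned} \tag{17}
$$

By (F2), the event $\{B\succeq\frac{t-2}2I\}$ has probability tending to one. On this event the functions $\log y$, $\log(y+s)$ and $1/(y+s)$ agree on the spectrum of $B$ with fixed continuous functions on $\mathbb R$. Hence (F2), together with (11), (12) and (4), gives the following limits in probability:

$$
\frac1n\log\det B\to\Phi(t),\qquad\frac1n\log Z_s\to\Lambda(s),\qquad\mathbb E_{\mathbb Q_s}U\to t+s-\theta-\Phi'(t+s)=\mu .
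$$

By Chebyshev's inequality and the variance bound in (12), the last factor in (17) tends to one in probability.

For each $\varepsilon>0$, the conditional expectation in (17) therefore exceeds $\exp\{n(\Phi(t)+\Lambda(s)-s\mu-\varepsilon)\}$ with probability tending to one. Averaging over $B$ and letting $\varepsilon\downarrow0$, we get

$$
\liminf_{n\to\infty}\frac1n\log D_{n,0}(\theta,t)\ge\Phi(t)+\Lambda(s)-s\big(\gamma(t+s)-\theta\big).
$$

Now let $s\downarrow s_*$. The last term tends to zero, since either $s_*=0$ or $\gamma(t+s_*)=\theta$. Also $\Lambda(s)\to-L(\theta,t)$ by (6). This proves (16). ∎
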